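\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\rdim}{\operatorname{repdim}}
\newcommand{\wdim}{\operatorname{wresdim}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title{Derived equivalent algebras with arbitrarily distant representation dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

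\begin{abstract}
For every $m\geqslant 6$ we construct an algebra of global dimension at most $3$ and representation dimension exactly $m$ which a two-term tilting complex transforms into an algebra of representation dimension at most $5$. Hence tilting can change the representation dimension by an arbitrary amount, and this invariant admits no bound in terms of the global dimension, the weak resolution dimension or the dimension of the derived category. We also construct commutative local algebras of Loewy length $\ell$ and representation dimension at least $2\ell-1$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction and the main results}

We work over an algebraically closed field $K$ of arbitrary characteristic. Algebras are finite dimensional associative $K$-algebras with identity, and modules are finite dimensional left modules. We write $\md A$ for the category of modules over an algebra $A$, $D^b(\md A)$ for its bounded derived category, and $D$ for the duality $\Hom_K(-,K)$. The direct summands of finite direct sums of copies of a module $M$ form the category $\add M$.

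An $A$-module $M$ is a \emph{generator-cogenerator} if $A\oplus DA\in\add M$. The least global dimension of $\End_A(M)$, for such $M$, is Auslander's \emph{representation dimension} $\rdim A$. It is at most $2$ exactly for the algebras of finite representation type \cite{Aus}, and it is always finite \cite{Iy1}. Auslander also proved that it is at most $3$ for the hereditary algebras and for the algebras of Loewy length $2$, and that for a selfinjective algebra it does not exceed the Loewy length. The bound $3$ for all tame algebras is the subject of the recent preprint \cite{CCWX}.

Rouquier \cite{Ro1} found the first algebras of representation dimension greater than $3$, and many further families followed (see \cite{BIKO}, \cite{BO}, \cite{KK}, \cite{Op1}, \cite{Op2}). The lower bounds in these papers are in fact bounds for a coarser invariant. The \emph{weak resolution dimension} $\wdim A$ (see \cite{Iy2}, \cite{Op2}) is the least $d\geqslant 0$ for which there is a module $G$ such that every $A$-module is a direct summand of a module $Y$ occurring in an exact sequence
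\[
0\to G_d\to\cdots\to G_0\to Y\to 0,\qquad G_i\in\add G. \tag{$\star$}
\]
For a nonsemisimple algebra $A$ of Loewy length $\ell$ we have
\[
\wdim A+2\leqslant\rdim A,\qquad \wdim A\leqslant\gldim A,\qquad \wdim A\leqslant \ell-1 .
\]

Upper bounds are often obtained by tilting. Bocian, Holm and Skowro\'nski \cite{BHS} use tilting complexes, mostly with two terms, to move the edges of a Brauer graph until a normal form is reached, and then compute the representation dimension of the normal form. This is legitimate because derived equivalent selfinjective algebras have equal representation dimensions \cite{Xi}. For other algebras equality can fail, since tilting need not preserve finite representation type, but the known results suggest that the change is small. Tilted algebras \cite{APT}, and even iterated tilted algebras \cite{CHU}, have representation dimension at most $3$. Moreover, the change of the weak resolution dimension under a derived equivalence is bounded by the length of the tilting complex \cite{ZZ}.

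This leads to three problems which, as far as we know, have remained open.
\begin{enumerate}
\item[(I)] Is the change of the representation dimension under a derived equivalence bounded in terms of the length of the tilting complex?
\item[(II)] Is $\rdim A=\wdim A+2$ for every nonsemisimple algebra $A$? If not, is $\rdim A$ at least bounded in terms of $\wdim A$, or in terms of $\gldim A$?
\item[(III)] Is $\rdim A\leqslant\ell+1$ for every algebra $A$ of Loewy length $\ell$?
\end{enumerate}
We show that all the answers are negative. Our main result settles (I) and (II).

\begin{main}\label{thm1}
For every integer $n\geqslant 4$ there are algebras $A(n)$ and $A'(n)$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $\gldim A(n)\leqslant 3$ and $\rdim A(n)=n+2$.
\item[\rm(2)] $A'(n)\cong\End(T)^{\op}$ for a two-term tilting complex $T$ over $A(n)$.
\item[\rm(3)] $\rdim A'(n)\leqslant 5$.
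\end{enumerate}
\end{main}

The construction also shows that several other standard operations give no control over the representation dimension. Below, $\dim$ is the dimension of a triangulated category in the sense of \cite{Ro2}.

\begin{maincor}\label{cor}
For every positive integer $r$ there exist
\begin{enumerate}
\item[\rm(a)] an algebra $A$ with $\wdim A\leqslant 3$, $\dim D^b(\md A)\leqslant 3$ and $\rdim A\geqslant r$;
\item[\rm(b)] an algebra $A$ and a tilting $A$-module $T$ of projective dimension at most $1$ such that $\rdim A-\rdim\End_A(T)^{\op}\geqslant r$;
\item[\rm(c)] a symmetric algebra of representation dimension $3$ having a one-point coextension of representation dimension at least $r$;
\item[\rm(d)] a selfinjective algebra $\Sigma$ and an idempotent $e\in\Sigma$ such that $\rdim\Sigma\leqslant 9$ and $\rdim e\Sigma e\geqslant r$.
\end{enumerate}
\end{maincor}

The closest earlier result known to us is Oppermann's theorem \cite{Op3} that wild algebras have one-point extensions of representation dimension at least $4$. Our second theorem answers (III) for every $\ell\geqslant 3$, that is, in all cases not covered by Auslander.

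\begin{main}\label{thm2}
Let $\ell\geqslant 2$ and let $R$ be the even part of the exterior algebra of $K^{2\ell-1}$. Then $R$ is a commutative local algebra of Loewy length $\ell$, and $\rdim R\geqslant 2\ell-1$.
\end{main}

The lower bounds rest on one observation. Every generator-cogenerator contains the injective modules, so the resolutions which compute $\rdim A$ stay exact under $\Hom_A(DA,-)$. They therefore stay exact under certain functors which are not exact, and these functors can reach module categories of much larger dimension than $\md A$. To remove this effect we use a move resembling those of \cite{BHS}. A two-term tilting complex moves one vertex of the quiver of $A(n)$ to a new position, and we estimate the representation dimension of the resulting normal form $A'(n)$.

Section \ref{sec1} collects the tools for lower bounds, and Section \ref{sec2} applies them to one-point coextensions. The tilting complex is constructed in Section \ref{sec3}. The algebras $A(n)$ and $A'(n)$ are studied in Sections \ref{sec4} and \ref{sec5}, and the associated selfinjective algebras in Section \ref{sec6}. The last two sections contain the proofs of the results stated above. Unexplained notions can be found in \cite{ARS}.

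\section{Relative resolutions and exterior algebras}\label{sec1}

Let $M$ be a module over an algebra $A$. An exact sequence of $A$-modules is called \emph{$M$-exact} if it remains exact under $\Hom_A(M,-)$ (compare \cite{AS}). An \emph{$M$-resolution of length $d$} of a module $Z$ is an $M$-exact sequence
\[
0\to M_d\to\cdots\to M_0\to Z\to 0
\]
with all $M_i$ in $\add M$, zero terms being allowed. It is spliced from $M$-exact short exact sequences. We need the following criterion of Auslander (see \cite{Aus}, \cite[Lemma 2.1]{EHIS}).

\begin{lemma}\label{aus}
Let $M$ be a generator-cogenerator and $d\geqslant 0$. Then $\gldim\End_A(M)\leqslant d+2$ if and only if every $A$-module has an $M$-resolution of length $d$.
\end{lemma}

\begin{lemma}\label{forced}
Let $F\colon\md A\to\md C$ be an additive functor which sends $DA$-exact short exact sequences to short exact sequences. Assume that $\rdim A\leqslant d+2$, where $d\geqslant0$. Then there is a $C$-module $G$ such that every module of the form $Y=FZ$ occurs in an exact sequence $(\star)$.
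\end{lemma}

\begin{proof}
Take a generator-cogenerator $M$ with $\gldim\End_A(M)\leqslant d+2$ and put $G=FM$. Since $DA\in\add M$, an $M$-resolution of $Z$ is spliced from $DA$-exact short exact sequences. Hence its image under $F$ is exact.
\end{proof}

Let $V$ be a nonzero finite dimensional vector space and $\Lambda=\bigoplus_i\Lambda^i$ its exterior algebra. The next lemma is a form of Rouquier's lower bound \cite{Ro1}. The proof uses Oppermann's maximal rank argument \cite{Op1}.

\begin{lemma}\label{ext}
For every $\Lambda$-module $G$ there is a nonzero $v\in V$ with the following property. If $Y$ occurs in an exact sequence $(\star)$ and $y\in Y$ satisfies $vy=0$, then $\Lambda^{d+1}y\subseteq vY$.
\end{lemma}

\begin{proof}
Choose $v\neq0$ such that $\dim vG$ is maximal, and $g_1,\dots,g_s\in G$ such that $vg_1,\dots,vg_s$ is a basis of $vG$. Let $w\in V$, and let $g\in G$ satisfy $vg=0$. For $t\in K\setminus\{0\}$ the $s+1$ vectors
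\[
wg,\ (v+tw)g_1,\ \dots,\ (v+tw)g_s
\]
lie in $(v+tw)G$, so they are linearly dependent. Dependence is a closed condition on $t$, hence it also holds for $t=0$. Thus $wg\in vG$. This property passes to all modules in $\add G$, which settles the case $d=0$.

Let $d\geqslant1$. Denote by $Y'$ the kernel of $G_0\to Y$ and lift $y$ to $g\in G_0$. Then $vg$ lies in $Y'$ and is annihilated by $v$. Let $\omega\in\Lambda^d$. By induction, $\omega vg=vy'$ for some $y'\in Y'$. The element $g'=\omega g-(-1)^dy'$ is then annihilated by $v$ and maps to $\omega y$. For $w\in V$ the case $d=0$ gives $wg'\in vG_0$, and so $w\omega y\in vY$.
\end{proof}

Now let $n\geqslant1$ and $\dim V=n+1$. Let $H(n)$ be the path algebra of the quiver with vertices $0,1,\dots,n$ and $n+1$ arrows from $i$ to $i+1$ for each $i<n$. We view an $H(n)$-module as a graded space $X^0\oplus\cdots\oplus X^n$ with linear maps $V\otimes X^i\to X^{i+1}$. Let $N(n)$ be the factor algebra of $H(n)$ given by the relations $v^2=0$, $v\in V$. Its modules are the graded $\Lambda$-modules concentrated in degrees $0,\dots,n$. The following fact is known (compare \cite{KK}, \cite{Op2}).

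\begin{corollary}\label{beil}
$\wdim N(n)=\gldim N(n)=n$.
\end{corollary}

\begin{proof}
The quiver has no path of length greater than $n$, so $\wdim N(n)\leqslant\gldim N(n)\leqslant n$. Let $G$ be a module realizing $d=\wdim N(n)$. Forget its grading and choose $v$ as in Lemma \ref{ext}. The module $X=\Lambda/\Lambda v$ is concentrated in degrees $0,\dots,n$, so it is a direct summand of a module $Y$ as in $(\star)$. Since $vX=0$, we get $\Lambda^{d+1}X\subseteq X\cap vY=0$. But $\Lambda^nX\neq0$, and hence $d\geqslant n$.
\end{proof}

\section{One-point coextensions by factor algebras}\label{sec2}

Let $B$ be an algebra and $N$ a nonzero factor algebra of $B$, regarded as a $B$-module. We consider the one-point coextension and the one-point extension
\[
[N]B=\begin{pmatrix}B&0\\ DN&K\end{pmatrix},\qquad
B[N]=\begin{pmatrix}K&0\\ N&B\end{pmatrix}.
\]
A module over $[N]B$ consists of a $B$-module $X$, a vector space $U$ and a linear map $DN\otimes_BX\to U$. We usually replace this map by its adjoint, a $B$-homomorphism
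\[
\varphi\colon X\to\Hom_K(DN,U)=N\otimes_KU,
\]
and write $Z=(X,U,\varphi)$. Both $\im\varphi$ and $\Coker\varphi$ are $N$-modules which depend functorially on $Z$.

\begin{proposition}\label{lower}
Assume that some idempotent $e\in B$ maps to the identity of $N$ and that $Be$ is an injective $B$-module. Let $A=[N]B$. Then the functors $Z\mapsto\Coker\varphi$ and $Z\mapsto\im\varphi$ send $DA$-exact short exact sequences to short exact sequences, and
\[
\rdim A\geqslant\wdim N+2 .
\]
\end{proposition}

\begin{proof}
Put $I=(Be,0,0)$. For $Z=(X,U,\varphi)$ we have
\[
\Hom_A(Z,I)=\Hom_B(X,Be),\qquad \Hom_A(I,Z)=e\Ker\varphi .
\]
The first formula shows that $I$ is an injective $A$-module. Let $0\to Z'\to Z\to Z''\to0$ be $DA$-exact. The snake lemma gives an exact sequence of $B$-modules
\[
\Ker\varphi\to\Ker\varphi''\to\Coker\varphi'\to\Coker\varphi\to\Coker\varphi''\to0 .
\]
Multiply it by $e$. This preserves exactness and leaves the three cokernels unchanged. By the second formula, the first map becomes surjective. Hence $\Coker\varphi'\to\Coker\varphi$ is injective, which proves the claim for cokernels. The claim for images follows, because $Z\mapsto N\otimes_KU$ is exact.

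Every $N$-module is a factor module of some $N\otimes_KU$, and so it has the form $\Coker\varphi$, with $\varphi$ the inclusion of the kernel. As $A$ is not semisimple, we have $\rdim A\geqslant2$. The inequality now follows from Lemma \ref{forced}.
\end{proof}

If $B$ is selfinjective, the hypothesis holds for every factor algebra $N$, with $e=1$.

\section{Moving the coextension vertex}\label{sec3}

We keep $B$ and $N$ as at the beginning of Section \ref{sec2} and put $A=[N]B$. Passing from $[N]B$ to $B[N]$ turns the new vertex from a sink into a source. It is a reflection in the sense of \cite{HW}, and it is known to be a derived equivalence (see \cite{Lad}). We give the tilting complex explicitly, since its length matters here.

We have $A=P_B\oplus S$, where $S=(0,K,0)$ is simple projective and $P_B$ is the first column of $A$, with components $B$ and $DN$. Identify $B$ with the $A$-module $(B,0,0)$. There is an exact sequence
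\[
0\to S\otimes_KDN\to P_B\to B\to0 .
\]
Consider the following complex of projective $A$-modules, concentrated in degrees $-1$ and $0$:
\[
T=(S\otimes_KDN\to P_B)\oplus(S\to0).
\]

\begin{proposition}\label{tilt}
$T$ is a tilting complex over $A$, and $\End(T)^{\op}\cong B[N]$.
\end{proposition}

\begin{proof}
The summands of $T$ generate $S$ and then $P_B$, hence all perfect complexes. In the derived category $T\cong B\oplus S[1]$. We have
\[
\Hom_A(S,B)=0,\qquad \Hom_A(P_B,S)=0 .
\]
The projective resolution of $B$ displayed above therefore gives $\Ext^j_A(B,B)=0$ for $j\neq0$, $\Ext^j_A(B,S)=0$ for $j\neq1$, and
\[
\Ext^1_A(B,S)=\Hom_K(DN,K)=N .
\]
Also $\Ext^j_A(S,B)=0$ for all $j$ and $\Ext^j_A(S,S)=0$ for $j\neq0$. Thus $\Hom(T,T[j])=0$ for $j\neq0$.

Right multiplication by $b\in B$ on the module $B$ lifts to right multiplication by $b$ on $P_B$ and on $DN$. So it induces left multiplication by $b$ on $\Ext^1_A(B,S)=N$. Since $\End_A(B)^{\op}=B$ and $\End_A(S)=K$, we obtain $\End(T)^{\op}\cong B[N]$.
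\end{proof}

By Rickard's theorem \cite{Ric}, the algebras $[N]B$ and $B[N]$ are derived equivalent. This equivalence splits into two classical tilting steps, the first of which is the construction of \cite{APR}.

\begin{proposition}\label{two}
There are a tilting $A$-module $T_1$ and a tilting module $T_2$ over $A_1=\End_A(T_1)^{\op}$, both of projective dimension at most $1$, such that $\End_{A_1}(T_2)^{\op}\cong B[N]$.
\end{proposition}

\begin{proof}
Let $S\to P'$ be a left $\add P_B$-approximation. It is nonzero, hence injective. Let $S'$ be its cokernel and put $T_1=P_B\oplus S'$. Then $T_1$ has projective dimension at most $1$, and the approximation property gives $\Ext^1_A(T_1,P_B)=0$. It follows that $\Ext^1_A(T_1,-)$ vanishes on all factor modules of modules in $\add P_B$, in particular on $T_1$ and on $B$. Together with the sequence $0\to S\to P'\to S'\to0$, this shows that $T_1$ is a tilting module.

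From $\Hom_A(P_B,S)=0$ we get $\Hom_A(T_1,S)=0$. Hence $\Hom(T_1,T[j])=0$ for $j\neq0$. The derived equivalence defined by $T_1$ therefore sends $T$ to a tilting complex which is isomorphic to a module $T_2$, necessarily of finite projective dimension. For $j\geqslant2$ we have $\Ext^j_{A_1}(T_2,A_1)=\Hom(T,T_1[j])=0$, because $T$ is a complex of projective modules in degrees $-1$ and $0$. So $T_2$ has projective dimension at most $1$. Its endomorphism algebra is that of $T$.
\end{proof}

\section{The algebras $A(n)$}\label{sec4}

Fix $n\geqslant4$. Write $H=H(n)$, $N=N(n)$ and $\nu=DH\otimes_H-$. Let
\[
B=\begin{pmatrix}H&0\\ DH&H\end{pmatrix}
\]
be the duplicated algebra of $H$. A $B$-module is a triple $(X,Y,\beta)$, where $X$ and $Y$ are $H$-modules and $\beta\colon\nu X\to Y$ is a homomorphism. As left modules,
\[
B=(H,DH,\mathrm{id})\oplus(0,H,0),\qquad DB=(H,DH,\mathrm{id})\oplus(DH,0,0).
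\]
We regard $N$ as a factor algebra of $B$ through the first copy of $H$, so that it becomes the $B$-module $(N,0,0)$. We define
\[
A(n)=[N]B,\qquad A'(n)=B[N].
\]
The module $(H,DH,\mathrm{id})$ is projective and injective, so the hypothesis of Proposition \ref{lower} holds for $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$.

In the rest of this section $A=A(n)$. An $A$-module $Z$ consists of $H$-modules $X$ and $Y$, a vector space $U$, and two arbitrary $H$-homomorphisms
\[
\beta\colon\nu X\to Y,\qquad\varphi\colon X\to N\otimes_KU .
\]
We write $Z=\langle X,Y,U\rangle$, and we use $X(Z)$, $\beta(Z)$ and so on when $Z$ has to be specified. With their canonical structure maps, the modules
\[
\begin{array}{lll}
P=\langle H,DH,DN\rangle,&\quad Q=\langle0,H,0\rangle,&\quad S=\langle0,0,K\rangle,\\[2pt]
I=\langle H,DH,0\rangle,&\quad J=\langle DH,0,0\rangle,&\quad E=\langle N,0,K\rangle
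\end{array}
\]
satisfy $A=P\oplus Q\oplus S$ and $DA=I\oplus J\oplus E$. Here $E$ is the injective envelope of $S$, and $\varphi(E)$ is the identity of $N$.

\begin{lemma}\label{gl}
The algebras $A$ and $B$ have global dimension at most $3$.
\end{lemma}

\begin{proof}
Since $H$ is hereditary, every module $\langle0,Y,U\rangle$ has projective dimension at most $1$. Hence $\langle H,0,0\rangle=P/\langle0,DH,DN\rangle$ has projective dimension at most $2$, and every module $\langle X,0,0\rangle$ has projective dimension at most $3$. An arbitrary $A$-module is an extension of modules of these two kinds. For $B$, omit the third component.
\end{proof}

\begin{proposition}\label{exact}
$\rdim A(n)=n+2$.
\end{proposition}

\begin{proof}
Proposition \ref{lower} and Corollary \ref{beil} give $\rdim A\geqslant n+2$. For the converse put $M=A\oplus DA$. By Lemma \ref{aus} it suffices to find an $M$-resolution of length $n$ for every module $Z_0$, and we may assume that $Z_0$ has no nonzero injective summand. For $j\geqslant0$ take the $M$-exact sequence
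\[
0\to Z_{j+1}\to M_j\to Z_j\to0
\]
in which $M_j\to Z_j$ is a minimal right $\add M$-approximation. By minimality, no nonzero summand of $M_j$ maps to zero. In particular, no $Z_j$ has a nonzero injective submodule. Write $Z_j=\langle X_j,Y_j,U_j\rangle$, with structure maps $\beta_j$ and $\varphi_j$. We show in four steps that $Z_n\in\add M$.

\smallskip
(1) \emph{For $j\geqslant1$ we have $M_j\in\add(P\oplus Q\oplus S\oplus I)$.}

As $H$ is hereditary, every factor module of $J$ lies in $\add J$ and so is injective. Hence $\Hom_A(J,Z_j)=0$ and $M_j\in\add(P\oplus Q\oplus S\oplus I\oplus E)$ for all $j\geqslant0$.

None of these five modules has a nonzero submodule of the form $\langle X,0,0\rangle$. For $P$ and $I$ this holds because $DH$ is a faithful right $H$-module, and for $E$ because $\varphi(E)$ is injective. So for $j\geqslant1$ the submodule $Z_j$ of $M_{j-1}$ has no such submodule either. A homomorphism $E\to Z_j$ is not injective, so it factors through $E/S=\langle N,0,0\rangle$. It is therefore zero when $j\geqslant1$, and (1) follows.

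\smallskip
(2) \emph{The $H$-modules $X_n$ and $\Coker\beta_n$ are projective, and $\beta_n$ is injective.}

By (1), for $j\geqslant1$ the modules $X(M_j)$ and $\Coker\beta(M_j)$ are projective and $\beta(M_j)$ is injective. Hence $X_j\subseteq X(M_{j-1})$ is projective for $j\geqslant2$. For $j\geqslant3$ the sequence $0\to X_j\to X(M_{j-1})\to X_{j-1}\to0$ thus splits and stays exact under $\nu$. The snake lemma then shows that $\beta_j$ is injective, and gives an exact sequence
\[
0\to\Ker\beta_{j-1}\to\Coker\beta_j\to\Coker\beta(M_{j-1}).
\]
Since $n-1\geqslant3$, the module $\Coker\beta_n$ embeds in a projective $H$-module. So it is projective.

\smallskip
(3) \emph{The $N$-module $\im\varphi_n$ is projective, and the map $\psi(Z_n)\colon DN\otimes_N\im\varphi_n\to U_n$ adjoint to the inclusion $\im\varphi_n\subseteq N\otimes_KU_n$ is injective.}

By Proposition \ref{lower}, the sequences
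\[
0\to\im\varphi_{j+1}\to\im\varphi(M_j)\to\im\varphi_j\to0
\]
are exact. Their middle terms are projective $N$-modules, because $\im\varphi$ is isomorphic to $N$ for $P$ and $E$ and is zero for $Q$, $S$ and $I$. The module $\im\varphi_0$ is a submodule of a free $N$-module, so its projective dimension is at most $n-1$. Hence $\im\varphi_{n-1}$ is projective, the sequence for $j=n-1$ splits, and $\im\varphi_n$ is projective.

The map $\psi(Z)$ is defined for every $A$-module $Z$ and is natural in $Z$. It is bijective for $P$ and has zero domain for $Q$, $S$ and $I$. So $\psi(M_{n-1})$ is injective by (1). The map $DN\otimes_N\im\varphi_n\to DN\otimes_N\im\varphi(M_{n-1})$ is injective because of the splitting. By naturality, $\psi(Z_n)$ is injective.

\smallskip
(4) \emph{We have $Z_n\in\add M$.}

As $X_n$ is projective, we can write $X_n=X'\oplus X''$, where $\varphi_n(X')=0$ and $X''\to\im\varphi_n$ is a projective cover over $H$. Since $\im\varphi_n$ is projective over $N$, this cover induces an isomorphism $N\otimes_HX''\cong\im\varphi_n$. By (3), the structure map $DN\otimes_HX_n\to U_n$ is injective on $DN\otimes_HX''$, and it vanishes on $DN\otimes_HX'$. So $U_n=(DN\otimes_HX'')\oplus U'$ for some subspace $U'$.

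By (2), $\beta_n$ embeds the injective $H$-module $\nu X_n$ in $Y_n$ with projective cokernel. So $Y_n=\nu X'\oplus\nu X''\oplus Y'$ with $Y'$ projective. Altogether
\[
Z_n\cong\langle X',\nu X',0\rangle\oplus\langle X'',\nu X'',DN\otimes_HX''\rangle\oplus\langle0,Y',0\rangle\oplus\langle0,0,U'\rangle .
\]
These summands belong to $\add I$, $\add P$, $\add Q$ and $\add S$, respectively.
\end{proof}

\section{The derived normal forms $A'(n)$}\label{sec5}

We keep $H$, $N$ and $B$ from Section \ref{sec4}. Over $A(n)$, the projective-injective $B$-module $(H,DH,\mathrm{id})$ gives rise to two different modules $P$ and $I$, and their difference caused the lower bound. Over $A'(n)$ it remains projective-injective. This will let us reduce to the one-point extension $C=H[N]$, whose modules are given by $H$-homomorphisms $\alpha\colon N\otimes_KU\to X$.

\begin{lemma}\label{C}
Every $C$-module has a $(C\oplus DC)$-resolution of length $3$.
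\end{lemma}

\begin{proof}
We first show that $\Hom_C(DC,C)=0$. For $i<n$, the indecomposable summands of $H$ and of $N$ generated in degree $i$ have components $V^{\otimes(n-i)}$ and $\Lambda^{n-i}$ in degree $n$. So their socles are not simple. For $i=n$ both are the simple projective $H$-module, which is not injective. Hence $H\oplus N$ has no nonzero injective summand over $H$, and since $H$ is hereditary, $\Hom_H(DH,H\oplus N)=0$. The $X$-components of $DC$ and $C$ are $DH$ and $H\oplus N$, so a homomorphism $DC\to C$ vanishes on the $X$-component. It also vanishes on the $U$-component, because the structure map $\alpha$ of $C$ is injective.

As a one-point extension of a hereditary algebra, $C$ has global dimension at most $2$. Let $Z$ be a $C$-module. An injective copresentation of $Z$ exhibits $\Hom_C(DC,Z)$ as the kernel of a map between projective modules over $\End_C(DC)^{\op}\cong C$. So $\Hom_C(DC,Z)$ is projective. Consequently there are an injective $C$-module $I_0$ and a map $I_0\to Z$ which becomes an isomorphism under $\Hom_C(DC,-)$. Adding a projective cover $P_0\to Z$, we obtain a $(C\oplus DC)$-exact sequence
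\[
0\to Z_1\to I_0\oplus P_0\to Z\to0
\]
with $\Hom_C(DC,Z_1)=0$. The functor $\Hom_C(DC,-)$ annihilates every term of a projective resolution of $Z_1$ of length $2$. Splicing the two sequences gives the required resolution.
\end{proof}

\begin{proposition}\label{small}
$\rdim A'(n)\leqslant5$.
\end{proposition}

\begin{proof}
Put $A'=A'(n)$. For a $B$-module $(X,Y,\beta)$ let $\beta^\sharp\colon X\to\Hom_H(DH,Y)$ be the adjoint of $\beta$. An $A'$-module consists of a $B$-module $(X,Y,\beta)$, a vector space $U$, and an $H$-homomorphism $\alpha\colon N\otimes_KU\to X$ with image in $\Ker\beta^\sharp$. The $C$-modules are the $A'$-modules with $Y=0$, and the $B$-modules are those with $U=0$.

If $W$ is a $B$-module for which $\beta^\sharp$ is injective, then $\Hom_{A'}(Z,W)=0$ for every $C$-module $Z$. This applies to $W=B$. In particular $\Hom_B(N,B)=0$, so the injective $B$-module $(H,DH,\mathrm{id})$ is also injective over $A'$. The other indecomposable injective $A'$-modules are the summands of $DC$. The module $B$ is projective over $A'$, and the remaining indecomposable projective $A'$-module is a summand of $C$. Therefore
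\[
M'=B\oplus C\oplus DC
\]
is a generator-cogenerator over $A'$.

Let $Z$ be any $A'$-module. An injective envelope of $Y$ embeds $\Hom_H(DH,Y)$ in a projective $H$-module. Hence $\im\beta^\sharp$ is projective, and $X=\Ker\beta^\sharp\oplus X''$ for some $X''$. Since $\alpha$ maps into $\Ker\beta^\sharp$ and $\beta$ vanishes on $\nu\Ker\beta^\sharp$, we get $Z=Z'\oplus Z''$. Here $Z'$ is the $C$-module $N\otimes_KU\to\Ker\beta^\sharp$, and $Z''$ is the $B$-module with components $X''$ and $Y$, for which $\beta^\sharp$ is injective.

The resolution of $Z'$ from Lemma \ref{C} is $M'$-exact, because $B$ is projective over $A'$. By Lemma \ref{gl}, $Z''$ has a projective resolution of length $3$ over $B$. It is $M'$-exact, because $\Hom_{A'}(C\oplus DC,-)$ annihilates $Z''$ and $B$. Thus $Z$ has an $M'$-resolution of length $3$, and Lemma \ref{aus} applies.
\end{proof}

\section{Selfinjective algebras}\label{sec6}

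For an algebra $A$, consider its twofold trivial extension
\[
\Sigma(A)=\begin{pmatrix}A&DA\\ DA&A\end{pmatrix},
\]
in which the off-diagonal part $L$ is an ideal with $L^2=0$. This is the orbit algebra of the repetitive algebra of $A$ under the square of its Nakayama automorphism, and so it is selfinjective \cite{HW}. The following estimate is a variant of Auslander's argument for the bound by the Loewy length.

\begin{proposition}\label{self}
If $\gldim A\leqslant g$, then $\rdim\Sigma(A)\leqslant2g+3$.
\end{proposition}

\begin{proof}
Put $\Sigma=\Sigma(A)$ and $\Delta=\Sigma/L=A\times A$. The module $M=\Sigma\oplus\Delta$ is a generator-cogenerator. For a $\Sigma$-module $X$ let
\[
X^L=\{x\in X\mid Lx=0\}=\Hom_\Sigma(\Delta,X),\qquad\overline X=X/X^L .
\]
Both are $\Delta$-modules. Since $DA$ is faithful, we have $\overline\Sigma=\Delta$, and clearly $\overline\Delta=0$. The functor $X\mapsto\overline X$ sends $M$-exact short exact sequences to short exact sequences.

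Starting with any module $X_0$, choose $M$-exact sequences $0\to X_{j+1}\to M_j\to X_j\to0$ with $M_j\in\add M$, for $0\leqslant j<g$. The $\Delta$-modules $\overline{M_j}$ are projective, and hence so is $\overline{X_g}$. We can therefore choose a projective $\Sigma$-module $P_1$ and a map $P_1\to X_g$ inducing an isomorphism $\overline{P_1}\cong\overline{X_g}$. Let $P_2\to X_g^L$ be a projective cover over $\Delta$. Then
\[
0\to X_{g+1}\to P_1\oplus P_2\to X_g\to0
\]
is $M$-exact and $\overline{X_{g+1}}=0$. So $X_{g+1}$ is a $\Delta$-module, and its projective resolution over $\Delta$ is an $M$-resolution of length $g$. Thus $X_0$ has an $M$-resolution of length $2g+1$, and we apply Lemma \ref{aus}.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Corollary \ref{cor}}\label{sec7}

Take the algebras $A(n)$ and $A'(n)$ of Section \ref{sec4}. Part (1) of Theorem \ref{thm1} follows from Lemma \ref{gl} and Proposition \ref{exact}. Part (2) is Proposition \ref{tilt}, and part (3) is Proposition \ref{small}.

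We now deduce Corollary \ref{cor}, taking $n$ sufficiently large in each case.

(a) The weak resolution dimension is at most the global dimension, and so is the dimension of the derived category \cite[Proposition 7.4]{Ro2}. Hence $A(n)$ has the required properties.

(b) By Proposition \ref{two}, two tilting modules of projective dimension at most $1$ lead from $A(n)$ to $A'(n)$. The representation dimension drops by at least $n-3$ in total, so it drops by at least $(n-3)/2$ in one of the two steps.

(c) The trivial extension $H(n)\ltimes DH(n)$ is symmetric and of infinite representation type. Trivial extensions of hereditary algebras have representation dimension at most $3$ by \cite{CP}, so its representation dimension is $3$. It has $N(n)$ as a factor algebra. By Proposition \ref{lower} and Corollary \ref{beil}, its coextension by $N(n)$ has representation dimension at least $n+2$.

(d) Let $\Sigma=\Sigma(A(n))$ and $e=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. Then $e\Sigma e=A(n)$, and $\rdim\Sigma\leqslant9$ by Proposition \ref{self}. \hfill$\Box$

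\section{Proof of Theorem \ref{thm2}}\label{sec8}

Put $m=2\ell-1$. Let $\Lambda$ be the exterior algebra of $V=K^m$ and $R$ its even part. Then $R$ is a local subalgebra of the centre of $\Lambda$. The $i$-th power of its radical is the sum of the $\Lambda^{2j}$ with $j\geqslant i$, so $R$ has Loewy length $\ell$.

Since $m$ is odd, multiplication followed by the projection onto $\Lambda^m\cong K$ pairs $R$ perfectly with the odd part of $\Lambda$. Hence
\[
\Lambda\cong R\oplus DR
\]
as $R$-modules. Consider the functor $F=\Hom_R(\Lambda,-)\colon\md R\to\md\Lambda$, where $\Lambda$ acts by $(\lambda f)(\mu)=f(\mu\lambda)$. It sends $DR$-exact short exact sequences to short exact sequences.

Suppose that $\rdim R\leqslant m-1$. We apply Lemma \ref{forced} with $d=m-3\geqslant0$, and then Lemma \ref{ext} to the resulting module $G$. This gives a nonzero $v\in V$ such that
\[
\Lambda^{m-2}y\subseteq v\,FZ
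\]
for every $R$-module $Z$ and every $y\in FZ$ with $vy=0$.

Let $Z$ be the even part of $\Lambda/\Lambda v$, and let $y\colon\Lambda\to Z$ be the canonical projection. Then $y\in FZ$ and $vy=0$. Extend $v$ to a basis $v,w_1,\dots,w_{m-1}$ of $V$ and put $\omega=w_2\cdots w_{m-1}\in\Lambda^{m-2}$. We obtain $\omega y=vf$ for some $f\in FZ$. Evaluate both sides at $w_1$. As $m-1$ is even,
\[
(\omega y)(w_1)=y(w_1w_2\cdots w_{m-1})\neq0 .
\]
On the other hand, $w_1v$ belongs to $R$ and annihilates $Z$, so
\[
(vf)(w_1)=f(w_1v)=w_1v\,f(1)=0 .
\]
This contradiction shows that $\rdim R\geqslant m=2\ell-1$. \hfill$\Box$

\medskip

For $\ell=3$ we obtain a commutative algebra of dimension $16$, with radical layers of dimensions $1$, $10$ and $5$, whose representation dimension is at least $5$. Its weak resolution dimension is at most $2$.

We close with three questions which our arguments do not decide. The first concerns the only global dimension lying between Auslander's theorem on hereditary algebras and Theorem \ref{thm1}.

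\medskip
\noindent\textbf{Question 1:} Is the representation dimension bounded on the algebras of global dimension $2$?

\medskip
\noindent\textbf{Question 2:} Is $\rdim A\leqslant2\ell-1$ for every algebra $A$ of Loewy length $\ell$?

\medskip
Over a selfinjective algebra $A$ every exact sequence is $DA$-exact, so Lemma \ref{forced} gives nothing new there.

\medskip
\noindent\textbf{Question 3:} Is $\rdim A=\wdim A+2$ for every nonsemisimple selfinjective algebra $A$?

\end{document}
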